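# Efficient estimation of the integrated variance without a model for the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the integrated variance can be estimated from high-frequency prices when the pricing errors are only known to be at most $\alpha$ in size. The errors may be persistent, endogenous and biased. The optimal rate is $\sqrt\alpha$, however dense the data, and we find the exact minimax constant. It is attained by a simple recursive estimator that is also robust to jumps of finite variation and to endogenous sampling. If volatility is a semimartingale with bounded coefficients, the optimal confidence interval is shorter by exactly the factor $(\sqrt3/\pi)^{1/2}$. A version based on block quantiles gives the exact bound in the classical i.i.d. noise model when a fraction $\varepsilon$ of the $n$ prices are outliers. There the rate is $\sqrt\varepsilon$ once $\varepsilon$ exceeds $n^{-1/2}$ by more than a logarithmic factor.

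## 1 Introduction

High-frequency prices are highly informative about volatility, but they are distorted by microstructure noise, interrupted by jumps and sometimes simply wrong. Christensen, Oomen and Podolskij (2010) sought an efficient estimator of the integrated variance (IV) that withstands all three problems. Their quantile-based realised variance converges at the optimal rate $n^{-1/4}$ under i.i.d. noise and is robust to finitely many jumps and outliers.

Like other noise-robust measures, it depends on a model under which the noise averages out. The i.i.d. case is treated by Zhang, Mykland and Aït-Sahalia (2005), Barndorff-Nielsen et al. (2008) and Jacod et al. (2009), with Gaussian efficiency bounds in Gloter and Jacod (2001) and Reiß (2011). Later work allows structured forms of dependence (Jacod, Li and Zheng, 2019; Da and Xiu, 2021; Li and Linton, 2021), or exploits rounding (Rosenbaum, 2009) or one-sided errors (Bibinger, Jirak and Reiß, 2016). Economic theory supplies no such model. With frictions, absence of arbitrage says only that some semimartingale lies between the bid and the ask (Jouini and Kallal, 1995). Empirically, the noise is serially dependent and correlated with returns (Hansen and Lunde, 2006). This paper asks what can be learned about the IV from a bound on the errors alone, and gives an exact answer.

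The idea is easiest to see for a continuous martingale $X$. Let $\xi$ follow the increments of $X$, but reflect it at $\pm c$, and let $\Lambda$ be the total amount of reflection. Itô's formula gives
$$2c\Lambda=IV+2\int_0^1\xi_t\,dX_t-\xi_1^2 .$$
As $\xi$ is roughly uniform on $[-c,c]$, the statistic $2c\Lambda$ has sampling variance about $4c^2IV/3$. Pricing errors of size $\alpha$ can do no more than widen or narrow the band by that amount, which causes a relative bias of at most about $\alpha/c$. Balancing the two effects gives an interval of half-length
$$\Big(\frac{8z}{\sqrt3}\Big)^{1/2}\sqrt\alpha\;IV^{3/4},\tag{1}$$
with error probability at most $\Phi(-z)$ on each side, where $\Phi$ is the standard normal distribution function.

Our main result is that (1) is the efficiency bound. A feasible estimator attains it with discrete and endogenous sampling, jumps and arbitrary volatility dynamics (Theorem 1), and no estimator does better (Theorem 2). For semimartingale volatility the bound has $\pi$ in place of $\sqrt3$ (Theorem 3). Formula (1) also settles the price of outliers in the classical model: for unimodal noise with density $f$ and a fraction $\varepsilon$ of outliers, it is the bound with $\alpha=\varepsilon/(2\max f)$ (Theorem 4).

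Several ingredients come from elsewhere. Up to a boundary term, $\Lambda$ is the truncated variation, for which Łochowski and Miłoś (2013) prove a central limit theorem (CLT) for continuously observed diffusions without noise. Reflecting bands of cube-root width, and the cubic function in our lower bound, appear in the theory of small transaction costs (Whalley and Wilmott, 1997; Kallsen and Muhle-Karbe, 2017). The tangent drift in Theorem 3 solves the pursuit problem of Lifshits and Setterqvist (2015). The risk criterion and the contamination argument are Huber's (1964, 1968), and the treatment of bias follows the approach of Donoho (1994) and Armstrong and Kolesár (2018). Block medians of prices were studied by Mykland and Zhang (2016). To our knowledge, neither the rate nor the constants of the present problem were known.

Section 2 presents the estimator and the bounds, and Section 3 treats large noise and frequent outliers. Section 4 gives a numerical illustration and Section 5 concludes. All proofs are in the appendix.

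## 2 Overshoot-based realised variance measurement

We work on $[0,1]$, on a filtered probability space with a Brownian motion $W$. Let $a$ and $\sigma$ be predictable, and let $s$ be continuous and adapted, with $|a|\le K$ and $1/K\le\sigma,s\le K$. The process $s$ is observed and describes the intraday shape of the error bound, such as that of the spread. Limits are taken as $n\to\infty$, with $\alpha=\alpha_n\to0$ known and $\delta_n\to0$ arbitrary. We mostly suppress the index $n$.

**Assumption (X).** The continuous part of the efficient log-price is
$$X_t=X_0+\int_0^ta^n_r\,dr+\int_0^t\sigma^n_r\,dW_r,\qquad |a^n-a|+|\sigma^n-\sigma|\le\delta_n .$$

One may take $a^n=a$ and $\sigma^n=\sigma$. The extra freedom makes the results locally uniform. The target is $IV=\int_0^1(\sigma^n_t)^2dt$.

**Assumption (T).** Prices are observed at stopping times $0=t_0<\dots<t_N=1$, with $t_i-t_{i-1}\le h_n\to0$ and $h_n\log(1/h_n)=o(\alpha)$.

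**Assumption (N).** The observations are $Y_i=X_{t_i}+p_i+e_i+A_i$, where all terms are $\mathcal F_{t_i}$-measurable and, with $\Delta_iA=A_i-A_{i-1}$,

- (N1) $|p_i|\le\alpha(s_{t_i}+\delta_n)$;
- (N2) $|e_i|\le\delta_n\sqrt\alpha$ and $\mathbb E[e_i\mid\mathcal F_{t_{i-1}}]=0$;
- (N3) $\mathcal J_n=\sum_i\min(|\Delta_iA|,\sqrt\alpha)\overset p\to0$.

The pricing error $p_i$ is restricted only in size. The term $e_i$ is optional unpredictable noise, which may be much larger. The term $A_i$ collects jumps and outliers. Condition (N3) holds for any jump process with summable jumps, by dominated convergence, together with $o(\alpha^{-1/2})$ outliers of any size.

We write $\overset{d_s}\to$ for stable convergence in law and $MN$ for a mixed normal distribution, and set
$$Q=\int_0^1s_t^{2/3}\sigma_t^2\,dt .$$

### 2.1 The estimator and its properties

Let $[x]_c=\operatorname{median}(-c,x,c)$. For $\theta>0$, define clipped returns $r_i=[\Delta_iY]_{\sqrt\alpha}$ and band widths $c_i=\theta\sqrt\alpha\,s_{t_i}^{1/3}$. Starting from $\xi_0=0$, compute
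$$\xi_i=[\xi_{i-1}+r_i]_{c_i},\qquad d_i=\xi_{i-1}+r_i-\xi_i .$$
Thus $d_i$ is the overshoot of the band. With $r_{N+1}=0$, the *realised overshoot variance* is
$$ROV(\theta)=\sum_{i=1}^N\big(2c_i|d_i|+d_i^2+2d_ir_{i+1}\big).\tag{2}$$
The first term is the analogue of $2c\Lambda$ and the second corrects for discrete sampling. The third removes the effect of $e$, in the manner of Zhou (1996). We also put $\widehat Q=2\sqrt\alpha\sum_is_{t_i}|d_i|$, computed with $\theta=1$.

**Theorem 1.** *Assume (X), (T) and (N). Then $\widehat Q\overset p\to Q$. If $\widehat\theta\overset p\to\theta_0$ for a positive random variable $\theta_0$, then*
$$\alpha^{-1/2}\big(ROV(\widehat\theta)-IV\big)=B_n+M_n,\qquad |B_n|\le\frac Q{\theta_0}+o_p(1),\qquad M_n\overset{d_s}\to MN\Big(0,\frac43\theta_0^2Q\Big).$$
*If $a,\sigma,s,\theta_0$ are deterministic, the probability space may vary with $n$, and the convergence is then in law.*

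*Proof.* See the appendix. ∎

For $z>0$, define
$$\widehat\theta=\frac{(3\widehat Q)^{1/4}}{(2z)^{1/2}},\qquad L_n(z)=\Big(\frac{8z\alpha}{\sqrt3}\Big)^{1/2}Q^{3/4}.\tag{3}$$
With this choice, $L_n(z)=2\sqrt\alpha\,Q/\theta_0$, and $Q/\theta_0$ equals $z$ conditional standard deviations of the limit of $M_n$. Hence, for either sign,
$$\limsup_n\mathbb P\Big(\pm\big(ROV(\widehat\theta)-IV\big)>L_n(z)\Big)\le\Phi(-z).\tag{4}$$
The same holds with $\widehat Q$ in place of $Q$, so (4) provides a feasible confidence interval.

### 2.2 The efficiency bound

For a class of models $\mathcal P$, define the minimax probability of over- or undershooting by $L$:
$$R(\mathcal P,L)=\inf_T\sup_{\mathbb P\in\mathcal P}\max\big\{\mathbb P(T-IV>L),\ \mathbb P(T-IV<-L)\big\}.$$
The infimum is over all estimators.

Let $a=0$, let $\sigma$, $s$ and the sampling times be deterministic, and suppose $\delta_n/\sqrt\alpha\to\infty$. Let $\mathcal P_n$ consist of all models, on any filtered space, that satisfy (X), (N1), (N2) and $\mathbb E\min(1,\mathcal J_n)\le\delta_n$.

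**Theorem 2.** *Under (T), for every $z>0$,*
$$\lim_{n\to\infty}R\big(\mathcal P_n,L_n(z)\big)=\Phi(-z),$$
*and $ROV(\widehat\theta)$ attains the limit. The lower bound remains valid if $e=A=0$ and the price is observed continuously.*

*Proof.* See the appendix. ∎

One might hope to gain precision when the noise happens to be well behaved. The next result shows what this costs.

**Proposition 1.** *Let $\sigma$, $s$ and the sampling times be deterministic, put $Z=\int_0^\cdot\sigma\,dW$, and let $(e_i)$ be any noise independent of $W$. Suppose an estimator has error $o_p(\sqrt\alpha)$ on the data $Z_{t_i}+e_i$. Then, for every $x>0$, there are martingales $X$ with volatility $\sigma+O(\sqrt\alpha)$ and adapted errors satisfying (N1) such that, on the data $X_{t_i}+p_i+e_i$, its error exceeds $x\sqrt\alpha$ with probability tending to one.*

*Proof.* See the appendix. ∎

When $\alpha\sqrt n\to\infty$, this applies to every estimator that converges at rate $n^{-1/4}$ under i.i.d. noise.

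### 2.3 The bound with semimartingale volatility

The least favourable volatility in Theorem 2 reverts rapidly to its mean. It is natural to ask what is gained from the usual regularity condition, which excludes this.

**Assumption (V).** Both $\sigma$ and $\sigma^n$ are of the form $\sigma_0+\int a'\,dt+\int\sigma'\,dW+\int v'\,dB'$. Here $B'$ is a Brownian motion independent of $W$, and the coefficients, which may depend on $n$ in the case of $\sigma^n$, are predictable and bounded by $K$.

In this subsection we take $s=1$, $e=A=0$ and $t_i=i/n$, and assume $n^{-1}\log n=o(\alpha^{3/2})$. This includes noise of the same order as a single return, $\alpha\asymp n^{-1/2}$.

Fix $\theta>0$ and $\omega\in(0,\pi/2)$. Put $c=\theta\sqrt\alpha$ and $\nu=1+\sin(2\omega)/(2\omega)$. On a neighbourhood of $[-1,1]$, define
$$m(x)=\frac{\cos^2(\omega x)}\nu,\qquad b=\frac{m'}{2m},\qquad\phi''=\frac1{2m},$$
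with $\phi$ even and extended smoothly to $\mathbb R$. Then $m$ is a density on $[-1,1]$, and
$$\gamma_\omega=\int_{-1}^1(\phi')^2m\,dx=\frac{\nu(2-\nu)}{4\omega^2}\longrightarrow\frac1{\pi^2}\qquad\text{as }\omega\uparrow\frac\pi2 .$$

We need a rough pilot estimate of the spot variance. Take $g\asymp c^{11/4}$ a multiple of $1/n$, and split $[0,1]$ into blocks of length $\ell\asymp c^{3/2}$, a multiple of $g$. For a return $i$ in a given block, let $\widehat\Sigma_i$ be $\ell^{-1}$ times the realised variance of the preceding block at step $g$, projected onto $[K^{-2}/2,2K^2]$. On the first block set $\widehat\Sigma_i=1$.

Starting from $\xi_0=0$, let
$$\xi_i=\Big[\xi_{i-1}+\Delta_iY+\frac{\widehat\Sigma_i}{nc}\,b\Big(\frac{\xi_{i-1}}c\Big)\Big]_c,$$
and let $d_i$ again be the part that is cut off. The modified estimator is
$$\widetilde{ROV}=\sum_{i=1}^n\Big\{2c^2\Big[\phi\Big(\frac{\xi_i+d_i}c\Big)-\phi\Big(\frac{\xi_i}c\Big)\Big]+\frac{\widehat\Sigma_i}n\,\big(1-\phi''-2b\phi'\big)\Big(\frac{\xi_{i-1}}c\Big)\Big\}.$$

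**Theorem 3.** *In this setting, put $IV_0=\int_0^1\sigma_t^2dt$.*

*(i) Under (X), (N1) and (V), we have $\alpha^{-1/2}(\widetilde{ROV}-IV)=B_n+M_n$, where $|B_n|\le IV_0/\theta+o_p(1)$ and $M_n\overset{d_s}\to MN(0,4\theta^2\gamma_\omega IV_0)$. The last sentence of Theorem 1 also applies.*

*(ii) Let $\sigma$ be deterministic with Lipschitz constant less than $K$. Let $\mathcal P_n^V$ be the subclass of $\mathcal P_n$ in which (V) holds and $e=A=0$. Then, for every $z>0$,*
$$\lim_{n\to\infty}R\Big(\mathcal P_n^V,\ \Big(\frac{8z\alpha}\pi\Big)^{1/2}IV_0^{3/4}\Big)=\Phi(-z).$$
*The lower bound remains valid if $\sigma^n$ is known to be a constant multiple of $\sigma$.*

*Proof.* See the appendix. ∎

So even a one-parameter model for volatility does not improve the rate. The simple estimator (2) is always within the factor $(\pi/\sqrt3)^{1/2}\approx1.35$ of this smaller bound.

### 2.4 Finite sample inference

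Quotes are observed continuously, and then no asymptotics are needed. For a path $Y$, define the truncated variation
$$TV^b(Y)=\sup\sum_j\big(|Y_{t_j}-Y_{t_{j-1}}|-b\big)^+,$$
where the supremum is over all finite increasing sequences in $[0,1]$.

**Proposition 2.** *Let $X$ be any continuous local martingale and $IV=[X]_1$. Let $Y$ be any càdlàg process, adapted or not, with $\sup_t|Y_t-X_t|\le\alpha$. For $c>\alpha$, $0<k<\pi/(2c)$ and $y>0$, each of the following holds with probability at least $1-e^{-y}$:*
$$IV\ge\frac{2\tanh(kc)}k\,TV^{2c+2\alpha}(Y)-\frac{2y}{k^2},$$
$$IV\le\frac{2\tan(kc)}k\big(TV^{2c-2\alpha}(Y)+c\big)+\frac{2\big(y-\log\cos(kc)\big)}{k^2}.$$

*Proof.* See the appendix. ∎

## 3 ROV with large noise and frequent outliers

We now turn to the classical model, in which the noise has a fixed distribution, and contaminate it. Assume (X), and let $J$ be an adapted pure-jump process with summable jumps. At time $i/n$ we observe
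$$Y_i=\begin{cases}X_{i/n}+J_{i/n}+p_i+e_i,&I_i=0,\\ \text{an arbitrary value},&I_i=1.\end{cases}\tag{5}$$
All variables in (5) are $\mathcal F_{i/n}$-measurable, and $|p_i|\le\beta$. The noise $e_i$ has a Lipschitz density $f$, and $I_i$ is Bernoulli with mean $\varepsilon$. These two variables are independent of each other and, jointly, of $\mathcal F_{(i-1)/n}$ and the path of $X$. No moments of $f$ are required. Both $\beta$ and $\varepsilon$ depend on $n$, and either may be zero.

### 3.1 Construction of the estimator

Fix $\lambda\in(0,1)$, and suppose that $f(q)>0$ at the $\lambda$-quantile $q$ of $f$. Split $Y_1,\dots,Y_n$ into blocks of $k\asymp\sqrt n$ prices, where $k$ divides $n$. Let $\bar Y_j$ be the $\lceil\lambda k\rceil$-th order statistic of block $j$, and let $\bar Y_0=Y_0$. Define $ROV^*$ and $\widehat Q$ by applying Section 2.1 to $(\bar Y_j)$, with $s=1$ and
$$\alpha=\beta+\frac\varepsilon{2f(q)}.\tag{6}$$

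### 3.2 Asymptotic properties

For deterministic $\sigma$, $a=0$ and $\delta_n/\sqrt\alpha\to\infty$, let $\mathcal P_n^*$ be the class of all models (5) with the given $f,\beta,\varepsilon$ that satisfy (X) and
$$\mathbb E\min\Big(1,\sum_t\min(|\Delta J_t|,\sqrt\alpha)\Big)\le\delta_n .$$

**Theorem 4.** *Suppose that $\alpha\to0$ and $\alpha\sqrt n/\log n\to\infty$.*

*(i) The conclusions of Theorem 1 hold for $ROV^*$.*

*(ii) If $f$ is unimodal with mode $q$, then $R(\mathcal P_n^*,L_n(z))\to\Phi(-z)$ for every $z>0$, and $ROV^*(\widehat\theta)$ attains the limit. The lower bound needs only $\alpha\to0$.*

*Proof.* See the appendix. ∎

The rate $n^{-1/4}$ is therefore lost as soon as the expected number of outliers is of larger order than $\sqrt n$. Below that level it is attained up to a logarithm, by applying (i) with $\beta=n^{-1/2}\log^2n$. In the range covered by the theorem, quantiles are exactly optimal among all procedures. The right quantile is the one at the mode of the noise, which is the median in the symmetric case.

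## 4 Numerical illustration

Consider a stock priced at 92 dollars with annual volatility 30%, as in the Apple example of Christensen, Oomen and Podolskij (2010). Suppose only that prices are within one cent of the efficient price. Over one day, $\alpha/\sqrt{IV}\approx0.0058$.

With $z=1.96$, formula (1) gives a half-length of 23% of the IV. Under (V) the figure is 17%. For comparison, the usual interval based on five-minute realised variance has half-length 31%, and it ignores the noise.

The optimal band has a half-width of about 9.5 basis points, and the reflected price takes four minutes on average to cross it. This is close to the five-minute scale that has proved hard to beat in practice (Liu, Patton and Sheppard, 2015). These figures evaluate the asymptotic formulas and are not simulation results.

## 5 Concluding remarks

A bound on the size of the pricing errors is enough for valid and efficient inference on the IV. The attainable precision is governed by the part of the noise that does not average out, through the explicit formula (1). Frequent outliers enter the same formula through (6).

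Some questions remain open. We have not found the constant in model (5) when $\alpha\asymp n^{-1/2}$, where statistical noise and contamination are equally important. Theorem 3 is proved without jumps and with a fixed tuning constant. Jumps of infinite variation and the multivariate problem are not covered.

## Appendix: Proofs

We write $v=\sqrt\alpha$ and let $C$ denote generic constants. Three standard facts are used repeatedly.

**(F1)** Let $M^n$ be stochastic integrals with respect to $W$. Suppose $\langle M^n\rangle_t\overset p\to\Gamma_t$ and $\langle M^n,W\rangle_t\overset p\to0$ for all $t$, with $\Gamma$ continuous. Then $M_1^n\overset{d_s}\to MN(0,\Gamma_1)$. If $\Gamma$ is deterministic, the first condition gives convergence in law, also on varying spaces (Jacod and Shiryaev, 2003, IX.7.3 and VIII.3.11).

**(F2)** The largest oscillation of $X$ over intervals of length $h$ is $O_p(\sqrt{h\log(1/h)})$, by a time change and Lévy's modulus of continuity.

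**(F3)** Suppose random signed measures on $[0,1]$ have total variation $O_p(1)$, and their distribution functions converge in probability to a continuous limit. Then integrals of a fixed continuous process converge. If the measures have densities that are uniformly $O_p(1)$, the same is true for any fixed bounded process. Both claims follow by approximation with step functions.

### Proof of Theorem 1

It suffices to consider $\theta$ in a compact interval $\Theta\subset(0,\infty)$.

*Part I: pathwise bounds.* Put $\kappa=s^{1/3}$ and $u_i=p_i+e_i$. After enlarging $\delta_n$, we have $|u_i|\le C\delta_nv$. By (T) and (F2), we may also assume that, with probability tending to one, $X$ and $\kappa$ oscillate by at most $\delta_nv$ and $\delta_n$ over intervals of length $h_n$. Pathwise bounds refer to this event.

Let $\zeta_i=r_i-\Delta_iX-\Delta_iu$. For large $n$, $|\Delta_iX+\Delta_iu|\le v$. Clipping is a contraction that fixes $[-v,v]$, so
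$$|\zeta_i|\le\min(|\Delta_iA|,2v),\qquad\sum_i|\zeta_i|=o_p(1),\qquad|d_i|\le|r_i|+|c_i-c_{i-1}|\le C\delta_nv+|\zeta_i|.\tag{7}$$
With $d_0=0$, define for $t\in[t_i,t_{i+1})$, and for $t=t_N$ with $i=N$,
$$\eta_t=\xi_i-u_i+X_t-X_{t_i},\qquad\tilde\eta_t=\eta_t+d_i .$$
Both processes are $O(v)$, and $\eta_{t_i-}=\eta_{t_i}+d_i-\zeta_i$.

The median is 1-Lipschitz for the maximum norm. By induction, on the whole sample space,
$$|\xi_i^\theta-\xi_i^{\theta'}|+|d_i^\theta-d_i^{\theta'}|\le Cv|\theta-\theta'|.\tag{8}$$
Doob's inequality then gives
$$\mathbb E\sup_t\Big|v^{-1}\int_0^t(\eta^\theta-\eta^{\theta'})\,dX\Big|^2\le C|\theta-\theta'|^2,$$
and likewise for $\tilde\eta$. By Kolmogorov's criterion, $v^{-1}\int_0^t\eta^\theta dX=O_p(1)$ uniformly in $(t,\theta)$. Also, $M_n(\theta)=2v^{-1}\int_0^1\tilde\eta^\theta dX$ is stochastically equicontinuous in $\theta$.

*Part II: averaging.* For a polynomial $G$, Itô's formula reads
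$$v^2\big[G(\eta/v)\big]_0^t=v\int_0^tG'(\eta/v)\,dX+\frac12\int_0^tG''(\eta/v)(\sigma^n)^2dr-\sum_{t_i\le t}v^2\big\{G(\eta_{t_i-}/v)-G(\eta_{t_i}/v)\big\}.\tag{9}$$
By (7) and the mean value theorem, the $i$-th summand is $vG'(\xi_i/v)d_i+O(\delta_nv|d_i|+v|\zeta_i|)$. With $V=v\sum_i|d_i|$, we obtain
$$\frac12\int_0^tG''(\eta/v)\sigma^2dr=v\sum_{t_i\le t}G'(\xi_i/v)d_i+O(\delta_nV)+o_p(1).\tag{10}$$
Whenever $d_i\ne0$, we have $\xi_i/v=\theta\kappa_{t_i}\operatorname{sign}d_i$.

For $G=x^2$, (10) is uniform in $(t,\theta)$ by Part I. It shows first that $\sup_\theta V=O_p(1)$. It then shows, by (F3), that for every continuous process $U$,
$$2\theta v\sum_{t_i\le t}U_{t_i}|d_i|\overset p\to\int_0^t\frac{U\sigma^2}\kappa\,dr\quad\text{uniformly in }\theta.\tag{11}$$
Taking $U=s$ proves $\widehat Q\overset p\to Q$.

Now fix $\theta$. The choice $G=x$ gives $v\sum_{t_i\le t}U_{t_i}d_i\overset p\to0$. The choices $G=x^3$ and $G=x^4$ then give
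$$\int_0^t\frac\eta v\,\sigma^2dr\overset p\to0,\qquad\int_0^t\frac{\eta^2}{v^2}\,\sigma^2dr\overset p\to\frac{\theta^2}3\int_0^t\kappa^2\sigma^2dr.\tag{12}$$
These limits also hold for $\tilde\eta$, because $\int_0^1|\tilde\eta-\eta|\,dt\le h_nV/v=o_p(v)$.

*Part III: decomposition.* As $c_i|d_i|=\xi_id_i$, we have
$$\eta_{t_i-}^2-\eta_{t_i}^2=2c_i|d_i|+d_i^2-2u_id_i+O(v|\zeta_i|).$$
Moreover, for $i<N$,
$$2d_ir_{i+1}=2d_i(\Delta_{i+1}X+u_{i+1}-u_i)+O(v|\zeta_{i+1}|).$$
Insert both identities in (2) and use (9) with $G=x^2$. The terms $u_id_i$ cancel, except the last, which is $O(v^2)$. Uniformly in $\theta$,
$$\frac{ROV(\theta)-IV}v=M_n(\theta)+\frac2v\sum_{i<N}d_ip_{i+1}+\frac2v\sum_{i<N}d_ie_{i+1}+o_p(1).\tag{13}$$

*Part IV: limits.* By (N1) and (11), the second term on the right of (13) is bounded in absolute value by $2v\sum_i(s_{t_{i+1}}+\delta_n)|d_i|=Q/\theta+o_p(1)$, uniformly in $\theta$.

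For the third term, keep only those $i$ for which $\sup_\theta v\sum_{j\le i}|d_j^\theta|\le C'$. When $C'$ is large, this changes nothing with probability close to one. The resulting sum $S(\theta)$ is a martingale sum. By (N2) and (8), its quadratic variation is at most $C\delta_n^2$, and that of $S(\theta)-S(\theta')$ is at most $C\delta_n^2|\theta-\theta'|$. Burkholder's inequality gives
$$\mathbb E|S(\theta)-S(\theta')|^4\le C\delta_n^4|\theta-\theta'|^2 .$$
Hence $\sup_\theta|S(\theta)|=O_p(\delta_n)$ by Kolmogorov's criterion.

For fixed $\theta$, (12) and (F3) show that the drift part of $M_n(\theta)$ vanishes, as does the covariation of its martingale part with $W$. Its quadratic variation up to time $t$ tends to $\frac43\theta^2\int_0^t\kappa^2\sigma^2dr$. By (F1), $M_n(\theta)\overset{d_s}\to MN(0,\frac43\theta^2Q)$.

By the definition of stable convergence, this extends to random $\theta$ taking finitely many values. Approximating $\theta_0$ by such variables and using equicontinuity gives the limit of $M_n(\widehat\theta)$. When the limits are deterministic, the same proof applies on varying spaces. ∎

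### Proof of Theorem 2

Theorem 1 applies to every sequence of models from $\mathcal P_n$, so (4) gives the upper bound.

For the lower bound, choose a positive $C^1$ function $\bar s\le s$. Put $\kappa=\bar s^{1/3}$ and $\bar Q=\int_0^1\kappa^2\sigma^2dt$, and fix $\theta>0$. On Wiener space $(\Omega,\mathbb P)$, let $Z=\int_0^\cdot\sigma\,dW$. Let $x$ be the process $\int_0^\cdot dZ/(\theta v\kappa)$, reflected at $\pm1$.

For a polynomial $\psi$ with $\int_{-1}^1\psi=0$, there is $\Psi$ with $\Psi''=\psi$ and $\Psi'(\pm1)=0$. Itô's formula for $\alpha\kappa_t^4\Psi(x_t)$ has no reflection term, and yields
$$\int_0^1\psi(x_t)\kappa_t^2\sigma_t^2\,dt=O_p(v).\tag{14}$$

Let $G(x)=(3x-x^3)/2$ and $D_t=\alpha\bar s_tG(x_t)$. Then $|D|\le\alpha s$. Since $G'(\pm1)=0$,
$$dD=\frac v\theta\kappa^2G'(x)\,dZ+\mu\,dt,\qquad\mu=-\frac{3\kappa\sigma^2x}{2\theta^2}+O(\alpha).$$
For $\tau=\pm1$, the process $X^\tau=Z+\tau D$ has volatility $\sigma^\tau=\sigma(1+\tau v\kappa^2G'(x)/\theta)$ and bounded drift $\tau\mu$. By Girsanov's theorem, it has no drift under the measure $\mathbb P^\tau$ given by
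$$\log\frac{d\mathbb P^\tau}{d\mathbb P}=-\tau\int_0^1\frac\mu{\sigma^\tau}\,dW-\frac12\int_0^1\Big(\frac\mu{\sigma^\tau}\Big)^2dt.\tag{15}$$
Under $\mathbb P^\tau$, take $X^\tau$ as the efficient price and $p_i=-\tau D_{t_i}$. For large $n$, both models belong to $\mathcal P_n$. In both, the observed price is $Z$.

Apply (14) with $\psi=G'-1$ and $\psi=x^2-\frac13$. With $IV_0=\int_0^1\sigma^2dt$, this gives
$$IV^\tau=IV_0+\frac{2\tau v\bar Q}\theta+o_p(v),\qquad\int_0^1\frac{\mu^2}{\sigma^2}\,dt\overset p\to\frac{3\bar Q}{4\theta^4}=:\bar z^2.\tag{16}$$
By (F1), the two log-likelihood ratios (15) converge jointly in law to $\tau\bar z\mathcal N-\bar z^2/2$, with $\mathcal N$ standard normal. In particular, $\mathbb P^\tau$ is contiguous to $\mathbb P$, so (16) also holds under $\mathbb P^\tau$. For any events $E_n$,
$$\liminf_n\big\{\mathbb P^{-1}(E_n)+\mathbb P^{1}(E_n^c)\big\}\ge\mathbb E\,e^{-\bar z|\mathcal N|-\bar z^2/2}=2\Phi(-\bar z).\tag{17}$$

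Given $\bar z>z$, choose $\theta$ to produce this value in (16). Then $2\bar Q/\theta=(8\bar z/\sqrt3)^{1/2}\bar Q^{3/4}$, which exceeds $L_n(z)/v$ if $\bar s$ is close enough to $s$.

For an estimator $T$, take $E_n=\{T>IV_0\}$. Up to events of vanishing probability, $E_n$ implies $T-IV^{-1}>L_n(z)$, and $E_n^c$ implies $T-IV^{1}<-L_n(z)$. So (17) gives $\liminf R\ge\Phi(-\bar z)$. Now let $\bar z\downarrow z$. The argument allows $T$ to depend on the whole path of $Z$. ∎

### Proof of Proposition 1

Use the construction above, with $2\bar Q/\theta>x$, and add the independent noise. The data are $Z_{t_i}+e_i$ under both $\mathbb P$ and $\mathbb P^1$. By contiguity, the estimator equals $IV_0+o_p(v)$ under $\mathbb P^1$ as well. The claim follows from (16). ∎

### Proof of Theorem 3

*Part I: the pilot.* Write $\Sigma=(\sigma^n)^2$, let $\widehat\Sigma_t=\widehat\Sigma_i$ on $(t_{i-1},t_i]$, and put $H=\Sigma/\widehat\Sigma-1$. Consider the supremum of $|H|$ over any block after the first. By Burkholder's inequality, its $L^r$ norm is at most
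$$C_r\big(\sqrt\ell+\sqrt{g/\ell}+\alpha/\sqrt g\big)=O(c^{5/8}).$$
The three terms come from the variation of $\Sigma$, the sampling error and the noise. There are $O(c^{-3/2})$ blocks, so $r=60$ gives
$$\bar H=\sup_{t>\ell}|H_t|=O_p(c^{3/5}).\tag{18}$$

*Part II: averaging.* On $[t_{i-1},t_i)$, set $\bar x_t=\xi_{i-1}/c$ and
$$c\,x_t=\xi_{i-1}-p_{i-1}+X_t-X_{t_{i-1}}+(t-t_{i-1})\widehat\Sigma_i\,b(\bar x_t)/c ,$$
with $cx_1=\xi_n-p_n$. Then $c(x_{t_i-}-x_{t_i})=d_i$. By (F2) and the rate condition,
$$\rho=c\sup_{t<1}|x_t-\bar x_t|+\max_i|d_i|+\max_i|p_i|=o_p(c^{3/2}).$$
For smooth $G$, Itô's formula gives
$$c^2\,dG(x)=cG'(x)\,dX+\Big\{\tfrac12G''(x)\Sigma+G'(x)b(\bar x)\widehat\Sigma\Big\}dt\tag{19}$$
between observations. At $t_i$ there is a jump of $-J_i(G)$, where
$$J_i(G)=c^2\{G(x_{t_i-})-G(x_{t_i})\}=cG'(\xi_i/c)d_i+O(\rho|d_i|).$$
Let $\mathcal LG=\frac12G''+bG'=(mG')'/(2m)$ and $V=c\sum_i|d_i|$. From (18) and (19),
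$$\int_0^t\mathcal LG(x)\sigma^2dr=c\sum_{t_i\le t}G'(\xi_i/c)d_i+o_p(1)(1+V).$$
The choice $G'=x/m$ shows that $V=O_p(1)$.

For smooth $\psi$, put $\bar\psi=\int_{-1}^1\psi m$ and $G'=(2/m)\int_{-1}^x(\psi-\bar\psi)m$. Then $\mathcal LG=\psi-\bar\psi$ and $G'(\pm1)=0$. By (F3), for every bounded process $U$,
$$\int_0^t\psi(x_r)U_r\,dr\overset p\to\bar\psi\int_0^tU_r\,dr.\tag{20}$$
Return to $G'=x/m$, for which $\mathcal LG=1/(2m)$ has mean one. This gives $V\overset p\to m(1)IV_0$.

*Part III: decomposition.* Since $\xi_i=cx_{t_i}+p_i$ and $\phi''(\pm1)=1/(2m(1))$,
$$c^2\Big[\phi\Big(\frac{\xi_i+d_i}c\Big)-\phi\Big(\frac{\xi_i}c\Big)\Big]=J_i(\phi)+p_id_i\Big(\frac1{2m(1)}+O(\rho/c)\Big).$$
Using (19) with $G=\phi$, we find
$$\widetilde{ROV}-IV=2c\int_0^1\phi'(x)\,dX+\frac1{m(1)}\sum_ip_id_i+R_1+R_2+o_p(c),$$
where
$$R_1=\int_0^1\big\{\phi''(x)-\phi''(\bar x)+2b(\bar x)\big(\phi'(x)-\phi'(\bar x)\big)\big\}\widehat\Sigma\,dt,\qquad R_2=\int_0^1\big(\phi''(x)-1\big)H\widehat\Sigma\,dt .$$
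As $\phi'$ is odd, (20) and (F1) show that the first term, divided by $v$, has the stated limit. The second is bounded in absolute value by $\alpha(1+\delta_n)V/(c\,m(1))=v\,IV_0/\theta+o_p(v)$.

By construction, $\phi'''+2b\phi''=0$. The linear term in the Taylor expansion of the integrand of $R_1$ therefore vanishes, and $R_1=O(\rho^2/c^2)=o_p(c)$.

*Part IV: the term $R_2$.* The first block contributes $O(\ell)=o(c)$. Let $\chi'=(2/m)\int_0^x(\frac12-m)$. This function is odd and vanishes at $\pm1$, and $\mathcal L\chi=\phi''-1$. Integrate $H$ against (19) with $G=\chi$, including the jumps. This gives
$$R_2=c^2\int_\ell^1H\,d\chi(x)-c\int_\ell^1H\chi'(x)\,dX+O\big(\bar H^2+\bar H\rho(1+V)/c+\ell\big).$$
By (18), all terms but the first are $o_p(c)$.

Within each block, $H$ is a continuous semimartingale. Integrating by parts block by block, the first term equals
$$O(c^2\bar H/\ell)-c^2\int_\ell^1\frac{\chi(x)}{\widehat\Sigma}\,d\Sigma-2c\int_\ell^1\chi'(x)(1+H)\,\sigma'^{\,n}\,dt,$$
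where $\sigma'^{\,n}$ is the coefficient of $dW$ in $\sigma^n$. The first two terms here are $O_p(c^{11/10})$ and $O_p(c^2)$.

Itô's formula for $(\sigma^n-\sigma)^2$ gives $\mathbb E\int_0^1(\sigma'^{\,n}-\sigma')^2dt\le C\delta_n$. Since $\chi'$ is odd, (20) shows that the last term is $o_p(c)$. This proves (i).

*Part V: the minimax bound.* Put $\theta^2=\pi\sqrt{IV_0}/(2z)$, so that the half-length in (ii) is $2v\,IV_0/\theta$. By (i), $\limsup R\le\Phi(-z/(\pi\sqrt{\gamma_\omega}))$. Letting $\omega\uparrow\pi/2$ gives the upper bound.

For the lower bound, take $\bar z>z$, $\theta^2=\pi\sqrt{IV_0}/(2\bar z)$ and $c=\theta v$. We repeat the proof of Theorem 2 with $D=\alpha x$, where now $x_0=0$ and
$$dx=\frac{dZ}c-\frac{\pi\sigma^2}{2c^2}\tan\Big(\frac{\pi x}2\Big)dt .$$
By Feller's test, $x$ stays in $(-1,1)$, and this remains true if the drift is multiplied by any constant that is at least $1/2$. We have
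$$\sigma^\tau=\sigma\Big(1+\frac{\tau v}\theta\Big),\qquad\mu=-\frac{\pi\sigma^2}{2\theta^2}\tan\Big(\frac{\pi x}2\Big).$$
The change of measure (15) multiplies the drift of $x$ by $(1+\tau v/\theta)^{-1}$. For large $n$, the tilted equation therefore does not reach $\pm1$ either, so (15) defines a probability measure.

On the clock $c^{-2}\int_0^t\sigma^2dr$, the process $x$ is a fixed ergodic diffusion with invariant density $\cos^2(\pi x/2)$. The ergodic theorem gives
$$\int_0^1\frac{\mu^2}{\sigma^2}\,dt\overset p\to\frac{\pi^2IV_0}{4\theta^4}=\bar z^2 .$$
Also, $IV^\tau=IV_0+2\tau v\,IV_0/\theta+O(\alpha)$. Inequality (17) and the argument after it complete the proof. ∎

### Proof of Proposition 2

Let $\xi$ be $X-X_0$ reflected at $\pm c$, and let $\Lambda$ be the sum of the two regulators. We claim that
$$TV^{2c}(X)\le\Lambda_1\le TV^{2c}(X)+c .$$
The first inequality holds because $|X_t-X_r|\le2c+\Lambda_t-\Lambda_r$ for $r<t$.

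For the second, split $[0,1]$ into the finitely many alternating stretches on which only one regulator grows, and take the last time of growth in each. Between consecutive such times, the absolute increment of $X$ is the increment of $\Lambda$ plus $2c$. From time zero to the first such time, it is the increment of $\Lambda$ plus $c$. Summing proves the claim.

Directly from the definition,
$$TV^{2c+2\alpha}(Y)\le TV^{2c}(X)\le TV^{2c-2\alpha}(Y).$$
By Itô's formula, the processes
$$\cosh(k\xi_t)\,e^{k\tanh(kc)\Lambda_t-k^2[X]_t/2}\qquad\text{and}\qquad\cos(k\xi_t)\,e^{-k\tan(kc)\Lambda_t+k^2[X]_t/2}$$
are positive local martingales starting at one. Each is at most $e^y$ at time one with probability at least $1-e^{-y}$. Take logarithms, and use $\cosh\ge1$ and $\cos(k\xi_1)\ge\cos(kc)$. ∎

### Proof of Theorem 4

*Part I: a rank inequality.* Let $U_1,\dots,U_{k'}$ be independent, with continuous distribution functions $F_i$ whose average is $\bar F$. For $1<r<k'$,
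$$r-1\le k'\,\mathbb E\bar F(U_{(r)})\le r.\tag{21}$$
To see this, let $U_{(r)}^{-i}$ be the $r$-th order statistic with $U_i$ omitted. The variable $U_i$ is among the $r$ smallest exactly when $U_i<U_{(r)}^{-i}$. Hence $\sum_i\mathbb EF_i(U_{(r)}^{-i})=r$. Now use $U_{(r-1)}^{-i}\le U_{(r)}\le U_{(r)}^{-i}$.

*Part II: the block quantiles satisfy (N).* The estimator is shift invariant, so we may take $q=0$. Put $\tau_j=jk/n$, $l=\lceil\lambda k\rceil$ and
$$\rho=C_0\big(n^{-1/4}\sqrt{\log n}+\varepsilon\big),$$
with $C_0$ large. Then $\rho^2=o(\alpha)$ and $1/k+k/n=O(\rho^2)$.

Fix block $j$ and condition on $\mathcal F_{\tau_{j-1}}$. Let $O$ be the number of outliers in the block, and write $x_i=X_{i/n}-X_{\tau_{j-1}}$. For the clean indices, set $U_i=x_i+e_i$ and let $\bar x$ be the average of the $x_i$, taken as zero if there are none.

Let $\bar Y_j^\circ$ be the block quantile of the values $Y_i-J_{i/n}$. Whatever the outliers are, monotonicity gives
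$$U_{(l-O)}-\beta\le\bar Y_j^\circ-X_{\tau_{j-1}}\le U_{(l)}+\beta,\tag{22}$$
provided the two order statistics exist.

By the exponential inequality for continuous martingales and Hoeffding's inequality, the event
$$E_j'=\{\max_i|x_i|\le\rho,\ O\le\rho k\}$$
has probability at least $1-n^{-2}$. Condition further on $X$ and on the indicators $I_i$ of the block, and suppose $E_j'$ holds. The $U_i$ are then independent. Since $f(0)>0$, Hoeffding's inequality shows that both order statistics in (22) are at most $C\rho$ in absolute value, except with probability $n^{-2}$. Let $E_j$ be the intersection of this event with $E_j'$.

Let $r\in\{l-O,l\}$. As $f$ is Lipschitz, on $E_j$ we have
$$\bar F(U_{(r)})=\lambda+f(0)(U_{(r)}-\bar x)+O(\rho^2).$$
By (21), the conditional expectation of $(U_{(r)}-\bar x)1_{E_j}$ is
$$\frac1{f(0)}\Big(\frac r{k-O}-\lambda\Big)+O(\rho^2).$$
Up to an error of order $\rho^2$, the bracket equals $\lambda O/k$ for $r=l$ and $-(1-\lambda)O/k$ for $r=l-O$.

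Now remove the further conditioning. The mean of $O/k$ is $\varepsilon$. The means of $\bar x$ and of $X_{\tau_j}-X_{\tau_{j-1}}$ are of order $k/n$, because the indicators are independent of $X$. By the Cauchy–Schwarz inequality, restricting to $E_j$ or $E_j'$ changes these means by at most $C/n$.

Define
$$\mu_0=\frac{(\lambda-\frac12)\varepsilon}{f(0)},\qquad u_j=(\bar Y_j^\circ-X_{\tau_j}-\mu_0)1_{E_j}.$$
From (22) and (6),
$$\big|\mathbb E[u_j\mid\mathcal F_{\tau_{j-1}}]\big|\le\alpha+C\rho^2=\alpha(1+o(1)),\qquad|u_j|\le C\rho+\beta=o(v).$$
So the conditional mean of $u_j$ satisfies (N1), and the remainder satisfies (N2).

Put $u_0=0$ and $A_j=\bar Y_j-X_{\tau_j}-u_j$. With probability tending to one, all the events $E_j$ occur. Then, for $j\ge1$,
$$|A_j-\mu_0-J_{\tau_j}|\le\sum_{\tau_{j-1}<t\le\tau_j}|\Delta J_t| .$$
It follows that
$$\sum_j\min(|\Delta_jA|,v)\le v+3\sum_t\min(|\Delta J_t|,v)\overset p\to0,$$
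which is (N3). Assumption (T) holds with $h_n=k/n$. Theorem 1 now gives (i) and the upper bound in (ii).

*Part III: the lower bound.* Take $Z$, $D$, $X^\tau$ and $\mathbb P^\tau$ from the proof of Theorem 2, with $\bar s=1$. Set $J=0$, $Y_0=0$ and $p_i=-\tau\beta D_{i/n}/\alpha$. Given $W$, a clean observation has density
$$f_\tau=f\big(\cdot-Z_{i/n}-\tau(1-\beta/\alpha)D_{i/n}\big).$$
The two locations differ by at most $2(\alpha-\beta)=\varepsilon/f(q)$. If $\varepsilon=0$, the two densities coincide.

Otherwise, unimodality gives $\int|f'|=2f(q)$, and hence $\int(f_1-f_{-1})^+\le\varepsilon$. The function $(1-\varepsilon)\max(f_1,f_{-1})$ thus has mass at most $1-\varepsilon^2$. Complete it to a density $f_0$ by adding a multiple of $f_1$. Under hypothesis $\tau$, draw the $i$-th outlier from the density $\{f_0-(1-\varepsilon)f_\tau\}/\varepsilon$, using independent randomisation at time $i/n$.

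Both models belong to $\mathcal P_n^*$ for large $n$. In both, the observations are conditionally independent given $W$, with the same conditional densities $f_0$. Inequality (17) therefore applies to events determined by the data, and the proof ends as for Theorem 2. ∎
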